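\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\newcommand{\tS}{\mathrm{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Parameters and separable categoricity up to perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Ben Yaacov characterised separable categoricity up to perturbation by a
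  condition on the spaces of types over all finite tuples of parameters.
  We give a characterisation without parameters, valid for every perturbation
  system. For Banach spaces it replaces the Banach-Mazur ball around a type with
  the set of types which a tuple takes under small renormings of one given space.

  We then prove that with the original balls the parameters can be neither removed
  nor bounded in number. For every $k$ there is a complete theory of pure Banach
  spaces which satisfies Ben Yaacov's condition over all $k$-tuples and fails it
  over some $(k+1)$-tuple. Moreover, categoricity up to perturbation of the norm
  does not force the logic and Banach-Mazur topologies to agree, and the theories
  which are categorical in this sense form a complete coanalytic set.
\end{abstract}

\maketitle

\section*{Introduction}

The Ryll-Nardzewski Theorem, classical or continuous, recognises a separably
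categorical theory from its types over the empty set. Its analogue for
categoricity up to perturbation looks different. Let $T$ be a complete theory of
Banach spaces, and let $\tS_n^*(\bar a)$ be the space of types of $n$-tuples
linearly independent over $\bar a$. Motivated by an unpublished result of Henson,
Ben Yaacov \cite[Corollary~7.3]{Unb} proved that the separable models of $T$ are
pairwise almost isometric if and only if, for every $n$ and
\emph{every finite tuple $\bar a$}, all Banach-Mazur balls in $\tS_n^*(\bar a)$
have non-empty interior. This is an instance of a theorem about arbitrary
perturbation systems (\cite[Theorem~3.5]{Pert}, \cite[Theorem~6.9]{Unb}), which
Hanson \cite{Han} extended to distortion systems.

For the special class of open perturbation systems, categoricity is equivalent to
the agreement of two topologies on the types without parameters
\cite[Theorem~3.15]{Pert}. An example in \cite[Section~3]{Pert} shows that this
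equivalence does not hold for all systems. That leaves two natural candidates for
a better theorem about Banach spaces: that it is enough for the balls of
$\tS_n^*(T)$ to have non-empty interior, and that it is necessary for them to
generate the logic topology.

In Section~\ref{sec:criterion} we remove the parameters, with no hypothesis on the
perturbation system (Theorem~\ref{thm:free}). For Banach spaces the result is that
the separable models of $T$ are almost isometric if and only if, for each
independent tuple in a separable model $E$ and each $\eps>0$, the types of this
tuple under the $\eps$-renormings of $E$ which satisfy $T$ form a somewhere dense
set (Corollary~\ref{cor:free}). This set is contained in a Banach-Mazur ball, but
it depends on $E$ and not just on the type of the tuple.

The remainder of the paper shows that one cannot go back to the balls, and that
both candidates above are false. Section~\ref{sec:coding} encodes labelled graphs
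in norms. In Section~\ref{sec:hilbert} this gives counterexamples to both
candidates among spaces arbitrarily close to $\ell_2$. It also shows that
categoricity up to perturbation is a complete coanalytic property of $T$, so no
Borel condition on $T$ characterises it (Theorem~\ref{thm:coanalytic}). In these
spaces one vector can encode any finite set of vertices, so a different
construction is needed to tell $k$ parameters from $k+1$. We give it in
Section~\ref{sec:systems}, and prove in Section~\ref{sec:hierarchy} that each
additional parameter makes Ben Yaacov's condition strictly stronger
(Theorem~\ref{thm:hierarchy}).

Several ingredients have precedents. Controlling isometries through small local
changes of a unit ball goes back to Bellenot \cite{Bel}; see also \cite{FR}.
Closest to Section~\ref{sec:coding} is the work of Khanaki and Poitevin \cite{KP},
who classify the separable models of the theory of a particular renorming of
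$\ell_2$ by a linear order and a Hilbert summand. Our labels tending to zero
imitate the perturbation system of \cite[Section~1.4]{Pert} which forgets all but
finitely many symbols. The norms of Section~\ref{sec:systems} are truncated
$2$-multinorms, whose Fra\"iss\'e theory is treated by Lupini \cite{Lup}, and the
back-and-forth with increasing errors is Gurarij's \cite{Gur}. We have not seen the
exact statement of Henson's result and make no claim about it.

\medskip

Banach spaces are real and carry no extra structure. Tuples are finite and carry
the maximum distance, and balls have positive radius. We use continuous logic as in
\cite{BBHU}, and its unbounded variant as in \cite{Unb}. Standard results, such as
the Keisler-Shelah Theorem \cite[Theorem~5.7]{BBHU}, pass to the latter by
\cite[Section~5]{Unb}.

\section{Perturbations of types and of models}
\label{sec:prelim}

Let $T$ be a complete countable theory, bounded or not, and let $\fp$ be a
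perturbation system for $T$, with associated distance $d_\fp$ on types. An
\emph{$\eps$-isomorphism} is a bijection $f$ between models of $T$ such that
$d_\fp(\tp(\bar a),\tp(f\bar a))\leq\eps$ for all $\bar a$. We call $T$
\emph{$\fp$-$\aleph_0$-categorical} if any two separable models are
$\eps$-isomorphic for every $\eps>0$. We take the following from
\cite[Section~1]{Pert} and \cite[Sections~3 and~6]{Unb}.

\begin{fct}\label{fct:basic}
  \begin{enumerate}
  \item Each $\tS_n(T)$ is a Polish space whose closed bounded subsets are compact.
    The restriction $\pi\colon\tS_{m+n}(T)\to\tS_n(T)$ is continuous and open. If
    $W$ is open, $\bar a\in M\models T$ and $\tp(\bar a)\in\pi(W)$, then
    $\tp(\bar c,\bar a)\in W$ for some $\bar c\in M$.
  \item The distance $d_\fp$ is a lower semi-continuous $[0,\infty]$-valued metric.
    On sets of a given bounded gauge, all $1$-isomorphisms obey a common bound and
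    a common modulus of continuity. By compactness, each formula is uniformly
    continuous for $d_\fp$ on bounded sets of types.
  \item If $\bar a\in M$, $\bar b\in N$ and
    $d_\fp(\tp(\bar a),\tp(\bar b))\leq\eps$, then for some ultrafilter $\cU$ there
    is an $\eps$-isomorphism $M^\cU\to N^\cU$ sending $\bar a$ to $\bar b$.
  \end{enumerate}
\end{fct}

To get (iii) in this form, start with an $\eps$-isomorphism between some two models
which witnesses the distance, and apply the Keisler-Shelah Theorem on each side in
turn.

For $p\in\tS_n(T)$, let $K_\eps(p)$ be the set of types of tuples $\bar b$ which
lie, in some model, within distance $\eps$ of a tuple $\bar c$ with
$d_\fp(p,\tp(\bar c))\leq\eps$. This is the closed set written
$[p^{\fp(\eps)}(\bar x^\eps)]$ in \cite{Unb}. By Fact~\ref{fct:basic}(ii), every
neighbourhood of $p$ contains some $K_\eps(p)$. A \emph{$\delta$-step} joins two
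types which either are at $d_\fp$-distance at most $\delta$, or have realisations
at distance at most $\delta$.

\begin{lem}\label{lem:steps}
  Given $p$ and $\eps>0$, there is $\delta>0$ such that every type joined to $p$ by
  at most six $\delta$-steps belongs to $K_\eps(p)$.
\end{lem}
\begin{proof}
  Along the chain we maintain two nearby tuples $\bar b$ and $\bar c$, where
  $\bar b$ realises the current type and $\tp(\bar c)$ is $d_\fp$-close to $p$. For
  a step of the second kind, move $\bar b$ in an elementary extension. For a step of
  the first kind, apply the map given by Fact~\ref{fct:basic}(iii) to both tuples.
  By Fact~\ref{fct:basic}(ii) the errors tend to zero with $\delta$.
\end{proof}

A model $M$ is \emph{approximately saturated} (for $\fp$) if for all $\bar a\in M$,
all $p(x,\bar y)$ extending $\tp(\bar a)$ and all $\eps>0$ there is $c\in M$ with
$\tp(c,\bar a)\in K_\eps(p)$. We identify $\tS_n(\bar a)$ with the fibre of $\pi$
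above $\tp(\bar a)$.

\begin{fct}[{\cite[Section~6]{Unb}}]\label{fct:BY}
  Any two separable approximately saturated models of $T$ are $\eps$-isomorphic for
  all $\eps>0$. The theory $T$ is $\fp$-$\aleph_0$-categorical if and only if
  $K_\eps(p)\cap\tS_n(\bar a)$ has non-empty interior in $\tS_n(\bar a)$ for all
  $n$, $\bar a$, $p\in\tS_n(\bar a)$ and $\eps>0$.
\end{fct}

For a theory of Banach spaces we always use the Banach-Mazur system $BM$. Its
$\eps$-isomorphisms are the linear bijections satisfying
$e^{-\eps}\|x\|\leq\|fx\|\leq e^\eps\|x\|$, and we use the same name for such maps
between arbitrary Banach spaces. The Hahn-Banach argument in the proof of
\cite[Corollary~7.3]{Unb} gives the following.

\begin{fct}\label{fct:HB}
  Given $p\in\tS_n^*(T)$ and $\eps>0$, there is $\delta>0$ with this property: if
  $\bar b,\bar c\in E\models T$, $d_{BM}(p,\tp(\bar c))\leq\delta$ and
  $d(\bar b,\bar c)\leq\delta$, then some $\eps$-automorphism of $E$ sends $\bar c$
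  to $\bar b$. In particular, every Banach-Mazur ball around $p$ contains some
  $K_\delta(p)$.
\end{fct}

\begin{dfn}
  A complete theory of Banach spaces satisfies $(W_k)$ if for all $n$ and all tuples
  $\bar a$ of length at most $k$ in its models, every Banach-Mazur ball in
  $\tS_n^*(\bar a)$ has non-empty interior.
\end{dfn}

Thus \cite[Corollary~7.3]{Unb} says that $BM$-$\aleph_0$-categoricity is the
conjunction of all the $(W_k)$.

\begin{lem}\label{lem:omit}
  Suppose that for all separable models $E_0\preceq E_1$ of $T$, all $\bar a\in E_0$
  of length at most $k$, all $\bar b\in E_1$ and $\eps>0$, there is $\bar c\in E_0$
  with $\tp(\bar c,\bar a)\in K_\eps(\tp(\bar b,\bar a))$. Then $T$ satisfies
  $(W_k)$.
\end{lem}
\begin{proof}
  Let $p\in\tS_n(\bar a)$, and suppose that $K_\delta(p)\cap\tS_n(\bar a)$ is
  nowhere dense. By the Omitting Types Theorem there is a separable model
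  $E_0\ni\bar a$ in which a dense set of $n$-tuples omits this set. (By
  Fact~\ref{fct:basic}(i) and Baire's theorem, a generic type of an infinite
  sequence over $\bar a$ lists a dense subset of such a model.) But some
  $\bar c\in E_0$ has $\tp(\bar c,\bar a)\in K_{\delta/2}(p)$, and then no tuple
  within $\delta/2$ of $\bar c$ omits it. Hence all these sets have non-empty
  interior. We may assume that $\bar a$ is linearly independent, and conclude by
  Fact~\ref{fct:HB}.
\end{proof}

\section{A criterion without parameters}
\label{sec:criterion}

We return to arbitrary $T$ and $\fp$. In the definition of $K_\eps(p)$ one is free
to choose the model to be perturbed. We now prescribe it.

\begin{dfn}
  For $\bar a\in M\models T$, let $O_\eps(M,\bar a)$ be the set of all
  $\tp^N(\bar b)$, where $f\colon M\to N$ is an $\eps$-isomorphism, $\bar b\in N$
  and $d(f\bar a,\bar b)\leq\eps$.
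\end{dfn}

Clearly $O_\eps(M,\bar a)\subseteq K_\eps(\tp(\bar a))$. We first show that the
condition of Fact~\ref{fct:BY} over the empty set already takes care of generic
parameters.

\begin{lem}\label{lem:generic}
  Suppose that $K_\eps(p)^\circ\neq\emptyset$ for all $n$, $p\in\tS_n(T)$ and
  $\eps>0$. Then there are dense $G_\delta$ sets $G_n\subseteq\tS_n(T)$ such that a
  model $M$ is approximately saturated as soon as, for every $n$, the tuples with
  type in $G_n$ are dense in $M^n$.
\end{lem}
\begin{proof}
  Fix a countable dense set $Z\subseteq\tS_{n+1}(T)$. For $s\in Z$ and rational
  $\delta>0$ put
  \[
    W_{s,\delta}=\bigcup\bigl\{K_\delta(p')^\circ : s\in K_\delta(p')\bigr\}.
  \]
  The set $\pi(W_{s,\delta})$ is open, so its boundary is nowhere dense. Let $G_n$
  be the complement of the union of these boundaries.

  We claim that if $\pi(p)\in G_n$ and $\eps>0$ then
  $\pi(p)\in\pi(K_\eps(p)^\circ)$. Take a rational $\delta$ as in
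  Lemma~\ref{lem:steps} and $s\in Z\cap K_\delta(p)$. A member of $W_{s,\delta}$ is
  joined to $p$ by six $\delta$-steps, through $p'$ and $s$, so
  $W_{s,\delta}\subseteq K_\eps(p)^\circ$. On the other hand $W_{s,\delta}$ contains
  the non-empty sets $K_{\delta'}(p)^\circ$ for $\delta'\leq\delta$, so $p$ is in
  its closure. Thus $\pi(p)$ is in the closure of $\pi(W_{s,\delta})$ and not in its
  boundary, which proves the claim.

  Now let $M$ be as in the statement, $\bar a\in M$, and $p=\tp(b,\bar a)$ with $b$
  in an elementary extension. Given $\eps$, take $\delta$ as in
  Lemma~\ref{lem:steps}, and $\bar a'\in M$ within $\delta$ of $\bar a$ with type in
  $G_n$. By the claim and Fact~\ref{fct:basic}(i), there is $c\in M$ with
  $\tp(c,\bar a')\in K_\delta(\tp(b,\bar a'))$. Four $\delta$-steps join $p$ to
  $\tp(c,\bar a)$, which therefore lies in $K_\eps(p)$.
\end{proof}

\begin{lem}\label{lem:homog}
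  Every separable model has a separable elementary extension $N$ with the following
  property. If $s\in(0,1]$ is rational, $\bar a,\bar c\in N$ and
  $d_\fp(\tp(\bar a),\tp(\bar c))\leq s$, then $s$-automorphisms of $N$ send
  $\bar a$ arbitrarily close to $\bar c$.
\end{lem}
\begin{proof}
  We build an elementary chain of separable models $N_i$, each with a countable
  dense set and a finite list of maps extending those listed earlier. At each stage
  we treat one quadruple $(\bar a',\bar c',s,t)$, where the tuples come from the
  dense sets chosen so far and $s,t\in(0,1]$ are rational. We arrange that every
  quadruple is eventually treated.

  Suppose that an elementary extension of $N_i$ contains tuples $\bar a'',\bar c''$
  within $t$ of $\bar a',\bar c'$ whose types are at $d_\fp$-distance at most $s$
  (otherwise do nothing). Such tuples exist in an ultrapower of $N_i$. By
  Fact~\ref{fct:basic}(iii), a further ultrapower has an $s$-automorphism $h$ with
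  $h\bar a''=\bar c''$. The listed maps extend to this ultrapower. Add $h$ to the
  list, and let $N_{i+1}$ be a separable elementary substructure containing
  $N_i,\bar a'',\bar c''$ and closed under the listed maps and their inverses.

  Let $N$ be the completion of the union. Each listed $s$-automorphism extends to
  one of $N$. Given $\bar a,\bar c,s$ as in the statement and any rational
  $t\in(0,1]$, one of these sends a tuple within $2t$ of $\bar a$ to a tuple within
  $2t$ of $\bar c$. We conclude by the common modulus of continuity.
\end{proof}

\begin{thm}\label{thm:free}
  Let $T$ be a complete countable theory, bounded or unbounded, and let $\fp$ be a
  perturbation system for $T$. The following are equivalent.
  \begin{enumerate}
  \item $T$ is $\fp$-$\aleph_0$-categorical.
  \item For all $n$, $p\in\tS_n(T)$ and $\eps>0$, some non-empty open subset of
    $\tS_n(T)$ is contained in $O_\eps(M,\bar a)$ for every separable $M\models T$
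    and every $\bar a\in M$ realising $p$.
  \item For every separable $M\models T$, every $n$, $\bar a\in M^n$ and $\eps>0$,
    the set $O_\eps(M,\bar a)$ is somewhere dense in $\tS_n(T)$.
  \end{enumerate}
\end{thm}
\begin{proof}
  (i)$\Rightarrow$(ii). Let $0<\delta\leq\min(\eps,1)/3$ be rational. By
  Fact~\ref{fct:BY} it is enough to show that
  $K_\delta(p)\subseteq O_\eps(M,\bar a)$. Let $q\in K_\delta(p)$. Take $N$ as in
  Lemma~\ref{lem:homog}, containing $\bar b\models q$ and $\bar c$ with
  $d(\bar b,\bar c)\leq\delta$ and $d_\fp(p,\tp(\bar c))\leq\delta$. By (i) there is
  a $\delta$-isomorphism $f\colon M\to N$. The types of $f\bar a$ and $\bar c$ are
  at distance at most $2\delta$, so $d(hf\bar a,\bar c)<\delta$ for some
  $2\delta$-automorphism $h$ of $N$. Then $hf$ witnesses $q\in O_\eps(M,\bar a)$.

  (ii)$\Rightarrow$(iii) is clear.

  (iii)$\Rightarrow$(i). The sets $K_\eps(p)$ are closed and somewhere dense, so
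  Lemma~\ref{lem:generic} applies. Write each $G_n$ as a countable intersection of
  dense open sets. Let $M$ be a separable model and $0<\eps<1$. By
  Fact~\ref{fct:BY} it is enough to find an $\eps$-isomorphism from $M$ onto an
  approximately saturated model. List all pairs $(B_i,U_i)$ where, for some $n$,
  $B_i$ is a non-empty member of a fixed countable base of $M^n$ and $U_i$ is one of
  the dense open sets defining $G_n$.

  We construct models $M_0=M,M_1,\ldots$ on the same underlying set, such that the
  identity $M_i\to M_{i+1}$ is an $\eps_i$-isomorphism. Given $M_i$, pick
  $\bar a\in B_i$. By Fact~\ref{fct:basic}(ii), if $\eps_i$ is small enough then the
  closed $\eps_i$-ball around $\bar a$ in any such $M_{i+1}$ is contained in $B_i$.
  By (iii), $O_{\eps_i}(M_i,\bar a)$ meets $U_i$. This gives $M_{i+1}$ and
  $\bar b_i\in B_i$ with $\tp^{M_{i+1}}(\bar b_i)\in U_i$. Choose $\gamma_i>0$ such
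  that $U_i$ contains the closed $d_\fp$-ball of radius $\gamma_i$ around this type.
  Taking the $\eps_i$ successively small, we ensure that $\sum_j\eps_j\leq\eps$ and
  $\sum_{j>i}\eps_j\leq\gamma_i$ for all $i$.

  Let $N$ be a non-principal ultraproduct of the $M_i$ and $f\colon M\to N$ the
  diagonal map. By lower semi-continuity, for all $i$ and $\bar a$,
  \[
    d_\fp\bigl(\tp^{M_i}(\bar a),\tp^N(f\bar a)\bigr)\leq\sum_{j\geq i}\eps_j .
  \]
  Thus $f$ and its inverse are bounded and uniformly continuous on bounded sets, so
  $f(M)$ is closed. Also, for every formula $\varphi$ we have
  $\varphi^{M_i}\to\varphi^N\circ f$ uniformly on bounded subsets of $M$.

  Suppose that $\varphi^N(c,f\bar a)>r>0$ for some $c=[c_i]\in N$. For arbitrarily
  large $i$ we have $\varphi^{M_i}(c_i,\bar a)>r$, with $c_i$ in a fixed bounded
  subset of $M$. Hence $\varphi^N(fc_i,f\bar a)>0$ for some $i$. By the
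  Tarski-Vaught test $f(M)\preceq N$, and $f\colon M\to f(M)$ is an
  $\eps$-isomorphism.

  Finally, $\tp(f\bar b_i)\in U_i$ for all $i$. So for each of the open sets
  defining $G_n$, the tuples with type in that set form a dense open subset of
  $f(M)^n$. By Baire's theorem and Lemma~\ref{lem:generic}, $f(M)$ is approximately
  saturated.
\end{proof}

Let $T$ be a complete theory of Banach spaces and $\bar a\in E\models T$. We write
$R_\eps(E,\bar a)$ for the set of types of $\bar a$ in those models
$(E,\|\cdot\|')$ of $T$ for which
$e^{-\eps}\|\cdot\|\leq\|\cdot\|'\leq e^\eps\|\cdot\|$.

\begin{cor}\label{cor:free}
  For a complete theory $T$ of Banach spaces the following are equivalent.
  \begin{enumerate}
  \item $T$ is $BM$-$\aleph_0$-categorical.
  \item For all $n$, $p\in\tS_n^*(T)$ and $\eps>0$, some non-empty open subset of
    $\tS_n^*(T)$ is contained in $R_\eps(E,\bar a)$ for every separable $E\models T$
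    and every $\bar a\in E$ realising $p$.
  \item $R_\eps(E,\bar a)$ is somewhere dense for every separable $E\models T$,
    every linearly independent $\bar a\in E$ and every $\eps>0$.
  \end{enumerate}
\end{cor}
\begin{proof}
  By Fact~\ref{fct:HB}, $O_\delta(E,\bar a)\subseteq R_\eps(E,\bar a)$ for some
  $\delta$ depending only on $p$ and $\eps$. So (i) implies (ii), which implies
  (iii).

  Assume (iii). Up to order, any tuple in $E$ has the form $(\bar a,L\bar a)$, where
  $\bar a$ is independent and $L$ is a matrix. Let $R_\eps(E,\bar a)$ be dense in a
  non-empty open set $U$. Let $U'$ be the non-empty open set of types
  $q(\bar x,\bar y)$ which restrict to a member of $U$ and satisfy
  $d(\bar y,L\bar x)<\eps$. If $W\subseteq U'$ is open and non-empty, its projection
  meets $R_\eps(E,\bar a)$. By Fact~\ref{fct:basic}(i), in the corresponding
  renorming some tuple $(\bar a,\bar c)$ has type in $W$, and this type belongs to
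  $O_\eps(E,(\bar a,L\bar a))$. The latter set is therefore dense in $U'$, and
  Theorem~\ref{thm:free} applies.
\end{proof}

\section{Coding graphs in norms}
\label{sec:coding}

\begin{dfn}
  A \emph{code} $C=(X,V,\lambda,\varphi)$ consists of an infinite graph $V$ of
  diameter at most $6$, a \emph{label} $\lambda(v)\in[0,1]$ for each vertex, a
  Banach space $X$, and functionals $\varphi_v\in X^*$, $v\in V$, of norm at most
  $1$. We require that for all $x\in X$ and $\delta>0$ there be $x'\in X$ with
  \begin{equation}\label{eq:oct}
    \|x'\|\leq\|x\|+\delta,\qquad\|x\pm x'\|\geq2\|x\|-\delta .
  \end{equation}
  The case $X=0$ is allowed. A \emph{$\delta$-isomorphism} of codes is a pair
  $(g,\sigma)$, where $g\colon X\to X'$ is a $\delta$-isomorphism and
  $\sigma\colon V\to V'$ is a graph isomorphism, such that for all $v$ and $x$
  \[
    |\lambda'(\sigma v)-\lambda(v)|\leq\delta,\qquad
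    |\varphi'_{\sigma v}(gx)-\varphi_v(x)|\leq\delta\|x\| .
  \]
\end{dfn}

We view codes as two-sorted structures with $V$ discrete. They form an elementary
class. If $\|x\|=1$ and $0<t<1$ then \eqref{eq:oct} gives
$\|x\pm tx'\|\geq1+t-2\delta$. Hence the norm of $X$ is not Fr\'echet
differentiable at any non-zero point.

Fix $0<\eta\leq1/100$. Given a code $C$ and a Hilbert space $H$, let
$Y=\ell_2(V)\oplus_2H$, with Hilbert norm $|\cdot|$ and coordinate vectors $e_v$.
For an edge $w=vv'$ put $e_w=(e_v+e_{v'})/\sqrt2$. On $X\oplus Y$ define
\begin{align*}
  \psi_v(x,y)&=\bigl(1+2\eta+\eta\lambda(v)\bigr)\langle y,e_v\rangle
    +\eta\varphi_v(x)&&\text{for a vertex }v,\\
  \psi_w(x,y)&=(1+\eta)\langle y,e_w\rangle&&\text{for an edge }w.
\end{align*}
Let $E(C,H)$ be the Banach space $X\oplus Y$ with the norm
\[
  \|(x,y)\|=\max\Bigl\{\|x\|,\ |y|,\ \sup_w|\psi_w(x,y)|\Bigr\},
\]
where $w$ ranges over vertices and edges. When $X=0$ it is $(1+3\eta)$-isomorphic
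to a Hilbert space.

If $C_0\subseteq C$ and $H_0\subseteq H$, then $E(C_0,H_0)\subseteq E(C,H)$
isometrically, because on the smaller space the additional $\psi_w$ are bounded by
$\max(\|x\|,|y|)$. The construction also commutes with ultraproducts:
\begin{equation}\label{eq:ultra}
  \prod E(C_i,H_i)/\cU=E\Bigl(\prod C_i/\cU,\ H\Bigr),
\end{equation}
where $H$ is the orthogonal complement of the vectors $[e_{v_i}]$ in
$\prod Y_i/\cU$. Indeed, the vertices and edges of the ultraproduct are the classes
of sequences of vertices and edges, so the supremum commutes with the limit.

\begin{lem}\label{lem:isometry}
  Let $f\colon E(C,H)\to E(C',H')$ be a surjective linear isometry. Then $f$ maps
  $X$ onto $X'$, and maps $Y$ unitarily onto $Y'$. After replacing $f$ with $-f$ if
  necessary, there is an isomorphism of codes $(f|_X,\sigma)$ such that
  $fe_v=e_{\sigma v}$ for all $v$.
\end{lem}
\begin{proof}
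  Call a continuous quadratic form \emph{local} if it agrees with the square of the
  norm on a non-empty open set. We claim that the local forms are $Q(x,y)=|y|^2$ and
  the $\psi_w^2$. For $w\neq w'$ we have
  $0\leq\langle e_w,e_{w'}\rangle\leq1/\sqrt2$. Therefore the norm equals $\psi_w$
  near $e_w$, and equals $|y|$ near $e_v-e_{v'}$ for distinct vertices $v,v'$. So
  these forms are local.

  Conversely, suppose that $\max(\|x\|,|y|)=1$. If $|\psi_w(x,y)|\geq0.99$ then
  $|\langle y,e_w\rangle|\geq0.98/1.03>0.95$. This happens for at most one $w$,
  since $|e_w\pm e_{w'}|\leq(2+\sqrt2)^{1/2}<1.9$. So near any non-zero point the
  norm is the maximum of $\|x\|$, $|y|$ and a single $|\psi_w|$. Every non-empty
  open set thus has a non-empty open subset on which the norm is one of these three
  functions. If its square is a quadratic form there, the first is excluded by
  non-differentiability. Quadratic forms which agree on a non-empty open set are
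  equal, and the claim follows.

  Only $Q$ has rank greater than one, so $f$ preserves $Q$ and its kernel $X$. It
  also preserves $Y$, which is the set of those $z$ such that, for every
  $x\in X\setminus\{0\}$, we have $\|x+tz\|=\|x\|$ for all small $t$. Next, there
  are a bijection $\sigma$ and signs $s_w$ with $\psi'_{\sigma w}\circ f=s_w\psi_w$.
  Restricting to $Y$, we find that $fe_w=s_we_{\sigma w}$, and that $\sigma$ maps
  edges to edges and vertices to vertices with the same label. For an edge $w=vv'$
  we get
  \[
    s_ve_{\sigma v}+s_{v'}e_{\sigma v'}=\sqrt2\,s_we_{\sigma w}.
  \]
  So $\sigma$ is a graph isomorphism and, $V$ being connected, all the signs are
  equal. We may assume they are $+1$. Restricting to $X$ gives
  $\varphi'_{\sigma v}\circ f=\varphi_v$.
\end{proof}

\begin{lem}\label{lem:rigid}
  For every $\delta>0$ there is $\eps>0$ as follows. If
  $f\colon E(C,H)\to E(C',H')$ is an $\eps$-isomorphism, then there are a sign $s$
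  and a graph isomorphism $\sigma\colon V\to V'$ such that for all $v\in V$ and
  $x\in X$
  \[
    \|fe_v-se_{\sigma v}\|\leq\delta,\quad
    |\lambda'(\sigma v)-\lambda(v)|\leq\delta,\quad
    |\varphi'_{\sigma v}(x')-s\varphi_v(x)|\leq\delta\|x\|,
  \]
  where $x'$ is the $X'$-component of $fx$.
\end{lem}
\begin{proof}
  Otherwise take counterexamples $f_i$ for $\eps=1/i$. Their ultraproduct along a
  non-principal $\cU$ is an isometry, which by \eqref{eq:ultra} and
  Lemma~\ref{lem:isometry} determines $s$ and $\sigma$. For every sequence of
  vertices, $[f_ie_{v_i}]$ has the form $s[e_{v_i'}]$. Hence
  \[
    \lim_\cU\sup_v\inf_{v'}\|f_ie_v-se_{v'}\|=0,
  \]
  and likewise for $f_i^{-1}$. For $\cU$-almost all $i$, taking the nearest $v'$
  thus defines a bijection $\sigma_i$, and $\sigma$ is the ultraproduct of the
  $\sigma_i$. Witnesses to the failure of the conclusion for $(s,\sigma_i)$ now
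  contradict Lemma~\ref{lem:isometry} in the ultraproduct.
\end{proof}

\begin{lem}\label{lem:elementary}
  \begin{enumerate}
  \item Every elementary substructure of $E(C,H)$ is of the form $E(C_0,H_0)$ with
    $C_0\preceq C$ and $H_0\subseteq H$.
  \item If $C_0\preceq C_1$ and $H_0\subseteq H_1$ are separable, then
    $E(C_0,H_0)\preceq E(C_1,H_1)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (i) We use Beth's argument. On a class of structures closed under ultraproducts, a
  predicate which is preserved by isomorphisms and commutes with ultraproducts is
  definable. Indeed, its value depends only on the type by the Keisler-Shelah
  Theorem, and the dependence is continuous by commutation with ultraproducts.

  By Lemma~\ref{lem:isometry} and \eqref{eq:ultra}, this applies to the distance to
  $\{\pm e_v:v\in V\}$. This set is therefore definable \cite[Section~9]{BBHU}, and
  a given $E_0\preceq E(C,H)$ contains $e_o$ for some vertex $o$. Naming $e_o$
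  removes the sign in Lemma~\ref{lem:isometry}. So the following are definable over
  $e_o$: the projections onto $X$ and $Y$, the inner product of $Y$, the set
  $\{e_v:v\in V\}$, adjacency, $\lambda$ and $\varphi$. It follows that
  $E_0=X_0\oplus Y_0$ with $X_0\subseteq X$ and $Y_0\subseteq Y$, and that $X_0$ and
  $V_0=\{v:e_v\in E_0\}$ form an elementary substructure $C_0$ of $C$.

  If $y\in Y_0$ and $\langle y,e_v\rangle\neq0$, then $e_v$ is algebraic over
  $y,e_o$ by Bessel's inequality, so $v\in V_0$. Hence
  $Y_0=\ell_2(V_0)\oplus(Y_0\cap H)$.

  (ii) Write $E_i=E(C_i,H_i)$, and let $E_0^\cU=E(C_0^\cU,H^*)$ with $\cU$
  non-principal on $\bN$. The complement of $H_0$ in $H^*$ is infinite-dimensional,
  as it contains the classes of normalised sums of more and more vectors $e_v$. So
  $H_1$ embeds in $H^*$ over $H_0$. By $\aleph_1$-saturation, $C_1$ embeds
  elementarily in $C_0^\cU$ over $C_0$. Together these embed $E_1$ in $E_0^\cU$ over
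  $E_0$. Let $E_2\preceq E_0^\cU$ be separable and contain $E_1$. By (i),
  $E_2=E(C_2,H_2)$ with $C_1\preceq C_2$ and $H_1\subseteq H_2$. Repeating the
  argument gives a chain with $E_i\preceq E_{i+2}$ for all $i$. Both $E_0$ and $E_1$
  are elementary in its limit.
\end{proof}

For a separable code $C$ let $T_C=\Th(E(C,0))$. By Lemma~\ref{lem:elementary} and
\eqref{eq:ultra}, its separable models are exactly the spaces $E(C',H)$ where
$C'\equiv C$ and both $C'$ and $H$ are separable.

\begin{prp}\label{prp:transfer}
  Let $C$ be a separable code.
  \begin{enumerate}
  \item If every separable $C'\equiv C$ is $\delta$-isomorphic to $C$ for all
    $\delta>0$, then $T_C$ is $BM$-$\aleph_0$-categorical. If the graph of some
    separable $C'\equiv C$ is not isomorphic to that of $C$, then it is not.
  \item Let $j\in\bN$. Consider separable $C_0\preceq C_1\equiv C$, a finite set
    $A\subseteq C_0$ with at most $j$ members in the sort $X$ (and $A=\emptyset$ if
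    $j=0$), a finite set $B\subseteq C_1$, and $\delta>0$. Suppose that for all such
    data some separable $C_2\succeq C_1$ has a $\delta$-automorphism which fixes $A$
    pointwise and maps $B$ into $C_0$. Then $T_C$ satisfies $(W_j)$.
  \end{enumerate}
\end{prp}
\begin{proof}
  Let $(g,\sigma)$ be a $\delta$-isomorphism of codes with $\delta\leq1/2$, and let
  $\theta\colon Y\to Y'$ be unitary with $|\theta e_v-e_{\sigma v}|\leq\delta$ for
  all $v$. Then
  \[
    |\psi'_{\sigma w}(gx,\theta y)-\psi_w(x,y)|
    \leq\tfrac32\delta\max(\|x\|,|y|)
  \]
  for all $w$, so $g\oplus\theta$ is a $3\delta$-isomorphism. By a
  \emph{block subspace} we mean the closed span $G$ of the sums $\sum_{v\in F}e_v$,
  where $F$ ranges over a family of disjoint finite sets of size at least
  $4/\delta^2$. The projection of any $e_v$ onto $G$ has length at most $\delta/2$.

  (i) Let $G\subseteq\ell_2(V')$ be an infinite-dimensional block subspace. Let
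  $\theta$ map $G\oplus H$ unitarily onto $G$ and fix the orthogonal complement of
  $G\oplus H$. It moves each $e_v$ by at most $\delta$, so $E(C',H)$ is
  $3\delta$-isomorphic to $E(C',0)$. By hypothesis the latter is
  $3\delta$-isomorphic to $E(C,0)$. The second assertion follows from
  Lemma~\ref{lem:rigid}.

  (ii) We verify the hypothesis of Lemma~\ref{lem:omit}. By
  Lemma~\ref{lem:elementary}, $E_i=E(C_i,H_i)$ with $C_0\preceq C_1$ and
  $H_0\subseteq H_1$. Choose $\bar a'\in E_0$ and $\bar b'\in E_1$ within $\delta$
  of $\bar a$ and $\bar b$, whose components in $\ell_2(V_1)$ have finite support.
  Let $A$ consist of the $X$-components and the supports of $\bar a'$, and define
  $B$ similarly from $\bar b'$. Let $(g,\sigma)$ be the $\delta$-automorphism of
  $C_2$ provided by the hypothesis. Then $E_1\preceq E_2=E(C_2,H_1)$.

  Let $L\subseteq H_0$ be spanned by the $H_1$-components of $\bar a'$. Let
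  $L'\subseteq H_1$ be finite-dimensional and orthogonal to $L$, such that
  $L\oplus L'$ contains those of $\bar b'$. Take a block subspace
  $G\subseteq\ell_2(V_0)$ of dimension $\dim L'$ whose blocks avoid $A$ and the
  image of $B$. Define $\theta$ by first permuting the $e_v$ according to $\sigma$,
  and then exchanging $G$ with $L'$ while fixing $(G\oplus L')^\perp$.

  Then $f=g\oplus\theta$ is a $3\delta$-automorphism of $E_2$ which fixes $\bar a'$,
  and $\bar c=f\bar b'$ lies in $E_0$. The types of $(\bar b,\bar a)$,
  $(\bar b',\bar a')$, $(\bar c,\bar a')$ and $(\bar c,\bar a)$ form a chain of
  $3\delta$-steps. For small $\delta$ we conclude by Lemma~\ref{lem:steps}.
\end{proof}

\section{Examples near Hilbert space}
\label{sec:hilbert}

In this section $X=0$, so all separable models are $(1+3\eta)$-isomorphic to
$\ell_2$, with $\eta$ as small as we wish. The graphs are rooted trees of height
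three. The root has label $1$ and is the centre of the tree, so graph isomorphisms
preserve it. Subtrees are understood to contain the root. All labels lie in
$\{0\}\cup\{1/m:m\geq1\}$, so a code amounts to a classical structure with one
unary predicate for each positive label. For $1\leq h\leq\infty$, an
\emph{$h$-star} is a vertex with exactly $h$ children, all of them leaves.

\begin{prp}\label{prp:W0}
  There is a space $(1+3\eta)$-isomorphic to $\ell_2$ whose theory satisfies $(W_0)$
  and is not $BM$-$\aleph_0$-categorical.
\end{prp}
\begin{proof}
  Call a countable tree \emph{full} if the root has infinitely many children, and
  the children of each of these consist of infinitely many $h$-stars for every
  $1\leq h\leq\infty$. An isomorphism between finite subtrees of two full trees
  extends to the whole trees, provided it preserves the number of children which
  each vertex has in the ambient tree. Let $C$ be a full tree labelled bijectively
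  by the numbers $1/m$.

  Every $C_0\equiv C$ contains $C$ as its set of vertices with positive label. Let
  $C_0\preceq C_1$ be countable and $B\subseteq C_1$ finite. By compactness and a
  chain argument there is a full $C_2\succeq C_1$. Let $F$ be a finite subtree of
  $C$ containing all vertices with label above $\delta$. The subtree generated by
  $F\cup B$ embeds in $C$ over $F$, preserving numbers of children. This embedding
  extends to an automorphism of the tree $C_2$, which changes labels by at most
  $\delta$. Proposition~\ref{prp:transfer}(ii) gives $(W_0)$.

  Now obtain $C'$ from $C$ by adding a child of the root, with infinitely many
  $h$-stars for each finite $h$ and no $\infty$-star. All new labels are $0$. Again
  $C'$ has a full elementary extension, and as a tree this extension is isomorphic
  to $C$ over any finite subtree of $C$. So $C\preceq C'$ as trees, and also as
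  codes, since the labels merely name the vertices of $C$. The two trees are not
  isomorphic, and Proposition~\ref{prp:transfer}(i) applies.
\end{proof}

The complete theories of Banach spaces form a compact metrisable space, in which
convergence means convergence of the value of each sentence.

\begin{thm}\label{thm:coanalytic}
  \begin{enumerate}
  \item There is a space $(1+3\eta)$-isomorphic to $\ell_2$ whose theory $T$ is
    $BM$-$\aleph_0$-categorical, and such that the logic and Banach-Mazur topologies
    on $\tS_1^*(T)$ differ.
  \item The set of $BM$-$\aleph_0$-categorical complete theories of Banach spaces is
    coanalytic, and every coanalytic set is Borel reducible to it. In particular it
    is not Borel.
  \end{enumerate}
\end{thm}
\begin{proof}
  Let $\mathrm{Fin}$ be the set of finite subsets of $\bN$, and fix an injection
  $m\colon\mathrm{Fin}\times\bN\to\{2,3,\ldots\}$. For non-empty
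  $\cS\subseteq\mathrm{Fin}$ define a code $C_\cS$ as follows. The children of the
  root are vertices $y_{s,l}$ for $s\in\cS$ and $l\in\bN$, with label $1/m(s,l)$.
  The children of $y_{s,l}$ are:
  \begin{itemize}
  \item one $h$-star with label $0$ for each odd $h$, and for each $h=2j+2$ with
    $j\in s$;
  \item one $\infty$-star with label $1/i$ for each $i\geq2$.
  \end{itemize}
  Leaves have label $0$. We claim that $T_{C_\cS}$ is $BM$-$\aleph_0$-categorical if
  and only if $\cS$ is closed in $2^\bN$.

  Let $C'\equiv C_\cS$ be countable. The children of its root are the $y_{s,l}$ and
  possibly some vertices with label $0$. For any such child $y$, let $\xi(y)$ be the
  set of $j$ such that some child of $y$ is a $(2j+2)$-star. By elementary
  equivalence, $\xi(y_{s,l})=s$ and $\xi(y)$ always lies in the closure of $\cS$.
  Moreover, the children of $y$ are those listed above for $s=\xi(y)$, and possibly
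  some $\infty$-stars with label $0$.

  Suppose that $\cS$ is closed. For each $s\in\cS$, in both $C'$ and $C_\cS$,
  infinitely many $y$ with $\xi(y)=s$ have label at most $\delta$. Match these by an
  arbitrary bijection, and match the others by their labels. Below each matched
  pair, treat the $\infty$-stars in the same way, and match the finite stars by
  size. This extends to a $\delta$-isomorphism $C'\to C_\cS$. If $\cS$ is not
  closed, compactness gives a countable $C'$ containing some $y$ with
  $\xi(y)\notin\cS$, and the trees are not isomorphic. The claim follows from
  Proposition~\ref{prp:transfer}(i).

  (i) Take $\cS=\{\emptyset\}$, and an $h$-star $v_h$ for each odd $h$. These
  vertices have distinct finite degrees, also in any ultrapower. By
  Fact~\ref{fct:basic}(iii) and Lemma~\ref{lem:rigid}, there is $\eps>0$ such that
  the types $\tp(e_{v_h})$ are at mutual Banach-Mazur distance greater than $\eps$.
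  Yet they lie in the compact set $[1\leq\|x\|\leq2]\subseteq\tS_1^*(T)$.

  (ii) To a non-empty tree $R\subseteq\bN^{<\bN}$ associate the family $\cS_R$ of
  all sets
  \[
    \{t_0+\cdots+t_i+i:i<n\},\qquad(t_0,\ldots,t_{n-1})\in R.
  \]
  It is closed under initial segments. So its finite limit points belong to it, and
  its infinite limit points correspond to the branches of $R$. Thus $\cS_R$ is
  closed if and only if $R$ is well-founded, and well-foundedness is complete
  coanalytic \cite{Kec}.

  The space $E(C_\cS,0)$ is the closed span of the relevant coordinate vectors in
  the fixed space $E(C_{\mathrm{Fin}},0)$. Quantifiers can be evaluated on rational
  combinations of these vectors, so $\cS\mapsto T_{C_\cS}$ is Borel. This gives the
  reduction.

  For the upper bound we work in the spaces of linearly independent types of the
  incomplete theory of Banach spaces. These are locally compact and Polish, and the
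  relation $d_{BM}\leq\eps$ is closed, by ultraproducts. By
  \cite[Corollary~7.3]{Unb}, $T$ is categorical if and only if for every such type
  $p(\bar x,\bar y)\supseteq T$ and rational $\eps>0$ there is a basic open set $U$
  such that
  \[
    \pi(p)\in\pi(U),\qquad
    \neg\exists p'\in U\ \bigl(\pi(p')=\pi(p)\text{ and }d_{BM}(p,p')>\eps\bigr).
  \]
  The first condition on $p$ is open, and the second defines the complement of a
  $\sigma$-compact set. Quantifying over $p$ gives a coanalytic set.
\end{proof}

\section{Systems of norms}
\label{sec:systems}

Fix $k\geq1$. We construct codes carrying a sequence of norms which cannot be told
apart on a subspace of dimension less than $k$.

For a vector space $X$, real $k\times k$ matrices act on $X^k$ by
$(\alpha z)_i=\sum_j\alpha_{ij}z_j$. A \emph{$k$-norm} is a norm $N$ on $X^k$ such
that $N(\alpha z)\leq\|\alpha\|N(z)$, where $\|\alpha\|$ is the Euclidean operator
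norm. The letter $P$ will denote orthogonal projections of $\bR^k$ of rank $k-1$.
The entries of $z$ are linearly dependent if and only if $Pz=z$ for some $P$, and we
then call $z$ \emph{degenerate}.

\begin{dfn}
  A \emph{system} $M$ consists of the following data.
  \begin{enumerate}
  \item A vector space $X_M$ with complete $k$-norms $N_c$, $c\in\bZ$, such that
    $N_0/2\leq N_c\leq N_0$, and $N_c(z)=N_0(z)$ whenever $c\leq0$ or $z$ is
    degenerate.
  \item A set of \emph{points}. Each point $t$ has a \emph{colour} $c(t)\in\bZ$ and
    a linear functional $\ell_t$ on $X_M^k$ with $|\ell_t|\leq N_{c(t)}$.
  \end{enumerate}
  It is \emph{finite} if it has finite dimension and finitely many points. For
  $n\geq0$, the system $M^{[n]}$ is obtained by replacing $N_c$ with $N_0$, and the
  colour $c$ with $0$, for all $c>n$. We say that $M$ has \emph{level $n$} if
  $M=M^{[n]}$.
\end{dfn}

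We norm $X_M$ by $\|x\|=N_0(x,0,\ldots,0)$, so that
$\max\|z_i\|\leq N_0(z)\leq\sum\|z_i\|$. An \emph{$\eps$-embedding} $g$ of systems
consists of a linear map and a colour-preserving injection on points, such that for
all $c$, $t$ and $z$
\begin{gather*}
  (1+\eps)^{-1}N_c(z)\leq N_c(gz)\leq(1+\eps)N_c(z),\\
  |\ell_{gt}(gz)-\ell_t(z)|\leq\eps\min\bigl(N_{c(t)}(z),N_{c(t)}(gz)\bigr).
\end{gather*}
Its inverse is an $\eps$-embedding of the image. Its composition with a
$\delta$-embedding is an $(\eps+\delta+2\eps\delta)$-embedding.

\begin{lem}\label{lem:amalgam}
  Let $A\subseteq B$ be finite systems of level $n$.
  \begin{enumerate}
  \item If $A\subseteq M^{[n]}$, there is a system $M'\supseteq M$ such that
    $(M')^{[n]}$ contains a copy of $B$ over $A$. Its new points are those of
    $B\setminus A$, with the same colours.
  \item A bijective $\eps$-embedding of $A$ onto a system $A'$ of level $n$ extends
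    to a bijective $\eps$-embedding of $B$ onto a system $B'\supseteq A'$ of level
    $n$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (i) Let $X'=X_M+X_B$ with $X_M\cap X_B=X_A$, and put
  \[
    N'_c(z)=\inf\bigl\{N_c^M(u)+N_c^B(v):z=u+v,\ u\in X_M^k,\ v\in X_B^k\bigr\}.
  \]
  On $X_A^k$ we have $N_c^M\leq N_c^B$, with equality for $c\leq n$. So $N'_c$
  extends $N_c^M$ for all $c$, and extends $N_c^B$ for $c\leq n$. As $X_B$ is
  finite-dimensional, these are complete norms. They inherit the matrix inequality
  and the inequalities between the $N_c$. If $Pz=z$, then replacing $u,v$ with
  $Pu,Pv$ increases neither term. So the infimum may be taken over degenerate $u$
  and $v$, and does not depend on $c$.

  Let $t$ be a point, of colour $c$ in $M'$. If it belongs to $A$, its functional is
  already given on both $X_M^k$ and $X_B^k$, bounded by $N_c^M$ and $N_c^B$
  respectively. Otherwise it is given on one side, and on $X_A^k$ it is bounded by
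  the norm $N_c$ of the other side (new points have $c\leq n$). We extend it to that
  side by the Hahn-Banach Theorem. In all cases the two functionals glue to one
  bounded by $N'_c$.

  (ii) Identify the vectors and points of $A'$ with those of $A$, and mark the data
  of $A'$ with primes. For $z\in X_B^k$ put
  \[
    N'_c(z)=\inf\bigl\{N'_c(a)+(1+\eps)N_c(z-a):a\in X_A^k\bigr\}.
  \]
  This extends the given $N'_c$, and lies between $(1+\eps)^{-1}N_c$ and
  $(1+\eps)N_c$. The axioms on the norms hold as in (i). For a point $t$ outside $A$
  put $\ell'_t=\ell_t/(1+\eps)$, which satisfies the required inequalities.

  For a point $t\in A$ of colour $c$, consider the seminorm
  \[
    L(z)=\inf\bigl\{N'_c(a)+N_c(z-a):a\in X_A^k\bigr\}
    \leq\min\bigl(N_c(z),N'_c(z)\bigr).
  \]
  On $X_A^k$ the functional $\ell'_t-\ell_t$ is bounded by both $\eps N_c$ and
  $\eps N'_c$, hence by $\eps L$. Extend it to $X_B^k$ with the same bound. This
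  extends $\ell'_t$ to a functional which is bounded by $N'_c$ on $X_A^k$ and by
  $(1+\eps)N_c$ everywhere, hence by $N'_c$ everywhere.
\end{proof}

\begin{dfn}
  A system $M$ is \emph{rich} if the following holds for all $n$ and $\delta>0$.
  Whenever $A\subseteq M^{[n]}$ is finite, and $B\supseteq A$ is finite of level $n$
  with no point of colour $0$ outside $A$, there is a $\delta$-embedding
  $B\to M^{[n]}$ which is the identity on $A$.
\end{dfn}

An ultrapower of a system is a system, where $[t_i]$ has colour $c\neq0$ if almost
all $t_i$ do, and colour $0$ if there is no such $c$. In an ultrapower the
restriction on colours disappears.

\begin{lem}\label{lem:ultrarich}
  Let $M$ be rich and $\cU$ non-principal on $\bN$. Let $A\subseteq B$ be finite
  systems of level $n$, and $0\leq\eps<\eps'$. Then every $\eps$-embedding
  $g\colon A\to(M^\cU)^{[n]}$ extends to an $\eps'$-embedding of $B$. In particular,
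  $M^\cU$ is rich.
\end{lem}
\begin{proof}
  Represent $g$ by maps $g_i\colon A\to M^{[n]}$, linear on $X_A$, and let
  $\eps<\eps''<\eps'$. Only finitely many norms and functionals are involved, on a
  finite-dimensional space. So almost every $g_i$ is an $\eps''$-embedding, except
  that it may send points of colour $0$ to points of negative colour.

  Obtain $B_i$ from $B$ by recolouring these points accordingly, and by giving the
  colour $-i-1$ to the points of colour $0$ outside $A$. This is a system, because
  $N_c=N_0$ for $c\leq0$. By Lemma~\ref{lem:amalgam}(ii) and richness, $g_i$ extends
  to an $\eps'$-embedding $B_i\to M^{[n]}$. These maps induce the required extension
  of $g$.
\end{proof}

A rich system $M$ gives a code with $X=X_M$ and the following tree.
\begin{itemize}
\item The root has label $1$, and its children are the points of $M$.
\item A point $t$ has label $1/(k+1+c(t))$ if $c(t)>0$, and label $0$ otherwise.
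\item Each point $t$ has children $t^1,\ldots,t^k$. The label of $t^i$ is $1/(i+1)$,
  and the functionals are determined by $\ell_t(z)=\sum_i\varphi_{t^i}(z_i)$.
\item Each point $t$ also has \emph{spare} children with label $0$. There are
  exactly $|c(t)|$ of them if $c(t)<0$, and infinitely many otherwise.
\end{itemize}
All other $\varphi_v$ are zero. For \eqref{eq:oct}, apply richness at level $0$ to
the span of $x$ and to the direct sum of two copies of it, with the $k$-norm
$N_0(u)+N_0(v)$. We speak of \emph{a code of $M$}, since the infinite numbers of
spare children are not specified.

\begin{lem}\label{lem:richcodes}
  Let $C$ be a code of a rich system $M$, and $\cU$ non-principal on $\bN$. Then
  $C^\cU$ is a code of $M^\cU$, and each of its elementary substructures is a code
  of a rich subsystem. In particular, every separable $C'\equiv C$ is a code of a
  rich system.
\end{lem}
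\begin{proof}
  The first assertion is clear. Each non-zero colour is defined in the code by a
  clopen condition, on the label or on the number of children. By the Hahn-Banach
  Theorem and richness,
  \begin{equation}\label{eq:sup}
    N_c(z)=\sup\{\ell_t(z):c(t)=c\}\qquad(c\neq0).
  \end{equation}
  Since $N_0=N_{-1}$, all the norms are definable.

  An elementary substructure $C_0$ is clearly a code of a subsystem $M_0$. An
  extension problem $A\subseteq B$ for $M_0$ is solved by a $\delta/2$-embedding
  into $(M^\cU)^{[n]}$. This embedding is determined by finitely many new vectors
  and finitely many new points of non-zero colour. By elementarity, we can replace
  these with vectors and distinct new points of the same colours in $C_0$, while
  changing the values of $N_0,\ldots,N_n$ and of the $\ell_t$, at any given finite
  subset of $X_B^k$, as little as we like. Using a basis together with a fine enough
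  net of the unit sphere, we get a $\delta$-embedding into $M_0^{[n]}$.

  Finally, every separable $C'\equiv C$ embeds elementarily in $C^\cU$.
\end{proof}

\section{No bound on the number of parameters}
\label{sec:hierarchy}

We keep $k\geq1$ fixed. A point of colour $0$ looks, up to a small perturbation,
like a point of large positive colour $c$. The only obstacle to replacing one with
the other is the constraint $|\ell_t|\leq N_c$, and this is invisible over fewer
than $k$ vectors.

\begin{prp}\label{prp:holds}
  If $C$ is a separable code of a rich system, then $T_C$ satisfies $(W_{k-1})$.
\end{prp}
\begin{proof}
  We apply Proposition~\ref{prp:transfer}(ii). Let $C_0\preceq C_1$ be separable and
  elementarily equivalent to $C$, so they are codes of rich systems
  $M_0\subseteq M_1$. Let $A_0\subseteq C_0$ and $B_0\subseteq C_1$ be finite, with
  at most $k-1$ vectors in $A_0$, and let $\delta>0$. Let $A\subseteq M_0$ consist
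  of the span of the vectors in $A_0$, and of the points which belong to $A_0$ or
  have a child there. Define $B\subseteq M_1$ in the same way from $A_0\cup B_0$.
  Choose $n>1/\delta$ greater than all the colours in $B$.

  Obtain $B^+$ from $B^{[n]}$ by giving the colour $n+1$ to the points of colour $0$
  outside $A$. It is a system of level $n+1$, since $N_{n+1}=N_0$ in $B^{[n]}$. As
  $\dim X_A<k$, every member of $X_A^k$ is degenerate. Therefore
  $A=A^{[n]}=A^{[n+1]}$, and $A$ is a subsystem of both $B^+$ and $M_0^{[n+1]}$.
  Richness gives a $\delta/2$-embedding $g\colon B^+\to M_0^{[n+1]}$ over $A$. The
  same map is a $\delta/2$-embedding $B^{[n]}\to M_0^{[n]}$.

  Let $\cU$ be non-principal on $\bN$, and view $g$ as a partial map of
  $(M_1^\cU)^{[n]}$. Applying Lemma~\ref{lem:ultrarich} to the map or to its
  inverse, we can add any vector or point to its domain or to its range, keeping the
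  error below $\delta$. Do this countably many times, while building a chain of
  separable elementary substructures of $C_1^\cU$ which starts at $C_1$ and absorbs
  the successive domains and ranges. By bookkeeping, all the points and a dense set
  of vectors of each member of the chain eventually enter both the domain and the
  range. In the limit we get a separable $C_2\succeq C_1$, which is a code of a
  system $M_2$, and a bijective $\delta$-embedding $g$ of $M_2^{[n]}$ onto itself.

  It remains to extend $g$ to the tree. Fix the root and send $t^i$ to $(gt)^i$. The
  points $t$ and $gt$ either have the same colour, or both have colours in
  $\{0\}\cup(n,\infty)$. So their labels differ by at most $\delta$, and they have
  equally many spare children. If $t\in B$ then $gt\in C_0$, and $gt$ has as many
  spare children in $C_0$ as in $C_2$. We can therefore match the spare children so
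  that those in $A_0$ are fixed and those in $B_0$ go into $C_0$. The result is a
  $\delta$-automorphism of $C_2$ which fixes $A_0$ and maps $B_0$ into $C_0$.
\end{proof}

\begin{thm}\label{thm:hierarchy}
  For every $k\geq1$ there is a complete theory of Banach spaces which satisfies
  $(W_{k-1})$ and not $(W_k)$. In particular, no single $(W_k)$ implies
  $BM$-$\aleph_0$-categoricity.
\end{thm}
\begin{proof}
  Start with the system with no points on Euclidean $\bR^k$ given by
  \[
    N_0(z)=\Bigl(\sum|z_i|^2\Bigr)^{1/2},\qquad
    N_c(z)=\max\Bigl(\tfrac12N_0(z),\ \max_PN_0(Pz)\Bigr)\quad(c>0).
  \]
  These are $k$-norms, because for all $P$ and $\alpha$ the matrix $P\alpha$ is
  singular, so $P\alpha=P\alpha P'$ for some $P'$. For the standard basis
  $\bar a=(a_1,\ldots,a_k)$ of $\bR^k$ and all $c>0$ we have
  \[
    N_c(\bar a)=\beta:=\max\bigl(\tfrac12\sqrt k,\sqrt{k-1}\bigr)
    <\sqrt k=N_0(\bar a).
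  \]

  Extend this system along a chain of length $\omega_1$, completing at limits. At
  each successor stage, use Lemma~\ref{lem:amalgam}(i) repeatedly to solve all the
  extension problems in the definition of richness over the previous stage. Every
  finite subsystem of the union lies in some stage. So the union is a rich system,
  and it has no point of colour $0$. By Lemma~\ref{lem:richcodes} it has a rich
  subsystem $M$ containing $\bar a$, with a separable code $C$. Let $E=E(C,0)$. By
  Proposition~\ref{prp:holds}, $T_C$ satisfies $(W_{k-1})$.

  By \eqref{eq:sup} there are points $t_i$ of colour $-i$ with
  $\ell_{t_i}(\bar a)\to\sqrt k$. In a non-principal ultrapower they define a point
  $t$ of colour $0$ with $\ell_t(\bar a)=\sqrt k$. Let
  $p=\tp(e_t/\bar a)\in\tS_1^*(\bar a)$. Choose $0<\delta<(k+2)^{-2}$ with
  $\sqrt k-k\delta>\beta$, and take $\eps$ from Lemma~\ref{lem:rigid}. We claim that
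  the $\eps$-ball around $p$ has empty interior.

  Otherwise it contains the type of some $b\in E$. By Fact~\ref{fct:basic}(iii)
  there is an $\eps$-isomorphism between ultrapowers of $E$ which fixes $\bar a$ and
  sends $e_t$ to $b$. Let $s$ and $\sigma$ be as in Lemma~\ref{lem:rigid}, and let
  $v=\sigma t$. Since $\|b-se_v\|\leq\delta$, the $e_v$-coordinate of $b$ is not
  zero. As $b\in E$, this forces $v$ to be a vertex of $C$ itself.

  Now $v$ has infinite degree and label at most $\delta$, so it is a point of $M$ of
  non-negative colour. There is no point of colour $0$ in $M$, so $c(v)>0$ and
  $|\ell_v(\bar a)|\leq\beta$. On the other hand, $\sigma$ changes labels by at most
  $\delta$, so $\sigma t^i=v^i$ for each $i$. Therefore
  \[
    |\ell_v(\bar a)|=\Bigl|\sum_i\varphi_{v^i}(a_i)\Bigr|
    \geq\ell_t(\bar a)-k\delta>\beta,
  \]
  a contradiction. Thus $(W_k)$ fails.
\end{proof}

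The spaces of Theorem~\ref{thm:hierarchy} are not superreflexive, by richness, and
our example isomorphic to $\ell_2$ only concerns $(W_0)$. We leave the following
open.

\begin{qst}
  Does $(W_1)$ imply $BM$-$\aleph_0$-categoricity for the theory of a superreflexive
  space?
\end{qst}

\begin{thebibliography}{BBHU08}

\bibitem[Bel86]{Bel}
S.~F. Bellenot, \emph{Banach spaces with trivial isometries},
Israel J. Math. \textbf{56} (1986), 89--96.

\bibitem[Ben08a]{Unb}
I.~Ben~Yaacov, \emph{Continuous first order logic for unbounded metric structures},
J. Math. Log. \textbf{8} (2008), 197--223, arXiv:0903.4957.

\bibitem[Ben08b]{Pert}
I.~Ben~Yaacov, \emph{On perturbations of continuous structures},
J. Math. Log. \textbf{8} (2008), 225--249, arXiv:0802.4388.

\bibitem[BBHU08]{BBHU}
I.~Ben~Yaacov, A.~Berenstein, C.~W. Henson and A.~Usvyatsov,
\emph{Model theory for metric structures}, Model theory with applications to algebra
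and analysis, Vol.~2, London Math. Soc. Lecture Note Ser. 350, Cambridge University
Press, 2008, 315--427.

\bibitem[FR11]{FR}
V.~Ferenczi and C.~Rosendal,
\emph{Displaying Polish groups on separable Banach spaces},
Extracta Math. \textbf{26} (2011), 195--233.

\bibitem[Gur66]{Gur}
V.~I. Gurarij, \emph{Spaces of universal placement, isotropic spaces and a problem of
Mazur on rotations of Banach spaces}, Sibirsk. Mat. Zh. \textbf{7} (1966), 1002--1013.

\bibitem[Han20]{Han}
J.~Hanson, \emph{Approximate categoricity in continuous logic}, arXiv:2011.00589.

\bibitem[Kec95]{Kec}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics
156, Springer, 1995.

\bibitem[KP26]{KP}
K.~Khanaki and P.~Poitevin, \emph{Separable models of an NIP Banach space theory},
arXiv:2611.33260.

\bibitem[Lup18]{Lup}
M.~Lupini, \emph{Fra\"iss\'e limits in functional analysis},
Adv. Math. \textbf{338} (2018), 93--174, arXiv:1510.05188.

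\end{thebibliography}

\end{document}
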